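\documentclass[english]{smfart}

\usepackage[francais,english]{babel}
\usepackage{amssymb, smfthm}

\newtheorem{mainth}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isomto}{\overset{\sim}{\to}}

\title[A short proof of Suzuki's theorem]
 {A short proof of Suzuki's theorem \\ on the local class field theory \\ of Serre and Hazewinkel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{Une d\'emonstration courte du th\'eor\`eme de Suzuki
 sur la th\'eorie du corps de classes local de Serre et Hazewinkel}

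\begin{document}

\frontmatter

\begin{abstract}
	Suzuki showed that the local Abel-Jacobi morphism of $k((T))$
	induces the inverse of the reciprocity isomorphism of Serre and Hazewinkel.
	We reprove this, together with the existence theorem,
	by factoring one Eisenstein polynomial and computing one divided difference.
\end{abstract}
\begin{altabstract}
	Suzuki a montr\'e que le morphisme d'Abel-Jacobi local de $k((T))$
	induit l'inverse de l'isomorphisme de r\'eciprocit\'e de Serre et Hazewinkel.
	Nous red\'emontrons ce r\'esultat, ainsi que le th\'eor\`eme d'existence,
	en factorisant un polyn\^ome d'Eisenstein et en calculant une diff\'erence divis\'ee.
\end{altabstract}

\maketitle

\mainmatter

\section{Introduction}

This paper has a single aim: to give a short and elementary proof of
the main theorem of Suzuki's paper \cite{Suz13}, which is Theorem \ref{Thm:Main} below.

We begin with the statement, leaving the details of the definitions to Section \ref{Sect:Prelim}.
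Fix a perfect field $k$ of characteristic $p > 0$.
Put $K = k((T))$, and write $K_{p}$ for its perfect closure.
The functors
	\[
		\alg{U}_{K}(R) = R[[\alg{T}]]^{\times},
		\qquad
		\alg{K}^{\times}(R) = R((\alg{T}))^{\times}
	\]
on perfect $k$-algebras $R$ are represented by perfect group schemes.
The point
	\[
		f = 1 - T \alg{T}^{-1} \in \alg{K}^{\times}(K_{p})
	\]
is a morphism $\varphi \colon \Spec K_{p} \to \alg{K}^{\times}$,
the local Abel-Jacobi morphism.
An isogeny onto $\alg{K}^{\times}$ with finite constant kernel
pulls back along $\varphi$ to an abelian covering of $\Spec K_{p}$.
Dually, one gets a homomorphism
	\[
		\eta \colon \Gal(K^{\ab} / K) \to \pi_{1}^{k}(\alg{K}^{\times}).
	\]
In the other direction, Serre \cite{Ser61} and Hazewinkel \cite[Appendice]{DG70}
used norm maps to construct a reciprocity map
$\theta \colon \pi_{1}^{k}(\alg{U}_{K}) \to I(K^{\ab} / K)$
with values in the inertia group.

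\begin{mainth}[Suzuki]
	\label{Thm:Main}
	For every perfect field $k$ of characteristic $p > 0$, the following hold.
	\begin{enumerate}
		\item \label{Ass:Isom}
			The homomorphism $\eta$ is an isomorphism of profinite groups.
		\item \label{Ass:Inverse}
			On the subgroup $\pi_{1}^{k}(\alg{U}_{K})$ of $\pi_{1}^{k}(\alg{K}^{\times})$,
			we have $\eta^{-1} = \theta$.
	\end{enumerate}
\end{mainth}

As in \cite{Suz13}, the bijectivity of $\theta$ is not assumed.
It is a consequence (Remark \ref{Rmk:Consequences}).

The main point of our proof is the following.
Let $x$ be a Laurent series in $\alg{T}$ with a pole of order $m$,
let $x_{-}$ be its polar part, and let $\eps$ be a new variable.
Then
	\[
			\eps x
		\equiv
			1 + \eps x_{-}
		=
			\prod_{j = 1}^{m} (1 - t_{j} \alg{T}^{-1})
	\]
up to a unit congruent to $1$ modulo $\alg{T}^{m}$.
The $t_{j}$ are the roots of a polynomial that is Eisenstein with respect to $\eps$.
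So they can be substituted for $T$, and each factor on the right is a value of $\varphi$.
It follows that an isogeny that splits along $\varphi$ splits over every field-valued point,
and hence is trivial.
This is the surjectivity of $\eta$, which corresponds to the existence theorem.
The injectivity of $\eta$ and Assertion \ref{Ass:Inverse} both come from one further calculation,
which shows that $\varphi$ pulls back the norm isogeny
of a totally ramified cyclic extension $L / K$ to $L$ itself.

The paper is arranged as follows.
Section \ref{Sect:Prelim} recalls the definitions of $\eta$ and $\theta$,
with proofs of the two classical lemmas on which the definition of $\theta$ rests.
The two steps just described are carried out in Sections \ref{Sect:Surj} and \ref{Sect:Norm}.
Apart from generalities on proalgebraic groups and \'etale coverings,
the results we quote are Hensel's lemma, Hilbert's Theorem 90,
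the surjectivity of the norm when the residue field is algebraically closed,
and the algebraic closedness of a field of Hahn series.
The last three enter only in the two classical lemmas.

We close the introduction with a comparison with earlier work.
The morphism $\varphi$ goes back to Grothendieck (\cite[letter of August 9, 1960]{CS01}),
and Deligne sketched results containing Assertion \ref{Ass:Isom} (\cite[Appendix, \S e]{BE01}).
Suzuki gave three proofs of Theorem \ref{Thm:Main}.
The first reduces to algebraically closed $k$ and computes the source and the target of $\eta$
by Kummer theory, Artin-Schreier theory, the Artin-Hasse exponential
and the fundamental group of the Witt vectors.
The second, for finite $k$, uses Lubin-Tate theory.
The third uses the Albanese property of Contou-Carr\`ere \cite{CC81} and global class field theory.
Later, Guignard \cite[\S 5]{Gui} derived the local correspondence
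from global geometric class field theory and Gabber-Katz extensions,
and Campbell and Hayash \cite{CH} derived a form of it from the Cartier self-duality of the loop group.
None of these tools is used here.
We compute neither of the two groups, we do not separate $p$ from the other primes,
and the two main steps work directly over $k$.

Some of our ingredients are borrowed.
Multiplying the values of an Abel-Jacobi map over the points of a divisor
is the basic device of the global theory of Rosenlicht, Lang and Deligne (see \cite{Ser88}).
Eisenstein polynomials with generic coefficients also occur in Takeuchi's proof of the global theory
(\cite[\S 2]{Tak}), at the exceptional divisor of a blow-up of a symmetric power of a curve,
where they serve to compute Swan conductors.
We have not seen them used to split isogenies as in Lemma \ref{Lem:Lift}.
Proposition \ref{Prop:Norm} is the cyclic case of Suzuki's norm compatibility
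(\cite[\S 3.2]{Suz13}), and we keep his plan of correcting the Abel-Jacobi point of $L$ to a lift of $f$.
His arguments with diagonal divisors and fpqc cohomology are replaced here by
two divisions of power series and Hensel's lemma.


\section{Preliminaries}
\label{Sect:Prelim}

Here we set up the notation, recall the map $\theta$,
and explain why only totally ramified characters need attention.
Nothing in this section is new.


\subsection{Definitions and notation}
\label{Sect:DefNot}

The subscript $p$ denotes the perfect closure of a ring.
All group schemes are commutative.
Exact sequences and $\Ext_{k}^{1}$ refer to abelian sheaves
for the fpqc topology on perfect $k$-schemes.
The affine proalgebraic groups of \cite{Ser60} embed exactly into this category
(see \cite[\S 3]{SY12}).
For a sheaf $H$, the profinite group $\pi_{1}^{k}(H)$ is by definition the Pontryagin dual of
$\varinjlim_{n} \Ext_{k}^{1}(H, n^{-1} \Z / \Z)$.

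Taking the coefficients of $\sum a_{i} \alg{T}^{i}$ as coordinates, we have
	\[
		\alg{U}_{K} = \Spec B,
		\qquad
		B = k[a_{0}^{\pm 1}, a_{1}, a_{2}, \dots]_{p}.
	\]
The ring $B$ is an integrally closed domain, and $B \otimes_{k} B$ is a domain.
We have $\alg{K}^{\times} = \alg{U}_{K} \times \alg{T}^{\Z}$,
and we write $v \colon \alg{K}^{\times} \to \Z$ for the valuation.

Let $N$ be a finite abelian group, and consider an extension
	\begin{equation} \label{Eq:Ext}
		0 \to N \to A \to \alg{K}^{\times} \to 0.
	\end{equation}
We write $A$ multiplicatively.
It is an $N$-torsor over $\alg{K}^{\times}$,
so by descent it is a scheme, finite and \'etale over $\alg{K}^{\times}$.
In particular it is separated.
If $\sigma$ is an automorphism of a perfect $k$-algebra $R$,
we write $[\sigma]$ for the induced automorphism of $A(R)$.

Fix an algebraic closure $\overline{K}$ of $K$ and put
$\Gamma_{K} = \Gal(\overline{K} / K_{p}) = \Gal(K^{\sep} / K)$.
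The elements of $H^{1}(K, N)$ are the continuous homomorphisms $\Gamma_{K} \to N$,
which we call characters.
Pullback along $\varphi$ is the homomorphism
	\[
		\eta^{\vee} \colon \Ext_{k}^{1}(\alg{K}^{\times}, N) \to H^{1}(K, N),
		\qquad
		\eta^{\vee}(A)(\sigma) = [\sigma](y) / y,
	\]
where $y \in A(\overline{K})$ is any lift of $f$.
It is functorial in $N$, and $\eta^{\vee}(A) = 0$ if and only if $f$ lifts to $A(K_{p})$.
The map $\eta$ is the dual of the direct limit of these maps for $N = n^{-1} \Z / \Z$.


\subsection{The norm isogeny and the map $\theta$}
\label{Sect:Theta}

Let $L = k((\pi))$ be a totally ramified cyclic extension of $K$ with Galois group $G$.
We define $\alg{U}_{L}$ and $\alg{L}^{\times}$ as for $K$, using a variable $\bpi$.
The power series that express $T$ and $\sigma(\pi)$, for $\sigma \in G$, in terms of $\pi$
also express $\alg{T}$ and $\sigma(\bpi)$ in terms of $\bpi$.
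Thus, for any $k$-algebra $R$, the ring $R[[\bpi]]$ is finite free over $R[[\alg{T}]]$,
the group $G$ acts on it $R[[\alg{T}]]$-linearly,
and the norm is $N_{L / K}(z) = \prod_{\sigma \in G} \sigma(z)$.
Let $\alg{V}_{L / K} \subset \alg{U}_{L}$ be the subgroup generated by
the $\sigma(u) / u$ with $\sigma \in G$ and $u \in \alg{U}_{L}$, and put
	\[
		A_{L} = \alg{L}^{\times} / \alg{V}_{L / K}.
	\]
Since $G$ acts trivially on $\alg{U}_{L} / \alg{V}_{L / K}$,
the map $i \colon G \to A_{L}$, $\sigma \mapsto \sigma(\bpi) / \bpi$, is a homomorphism
and does not depend on $\pi$.
The next lemma is the cyclic case of \cite[Appendice, 4.2]{DG70}.

\begin{lemm}
	\label{Lem:NormSeq}
	The following sequence is exact:
		\[
			0 \longrightarrow G \overset{i}{\longrightarrow} A_{L}
			\overset{N_{L / K}}{\longrightarrow} \alg{K}^{\times} \longrightarrow 0.
		\]
\end{lemm}

\begin{proof}
	The norm preserves the normalized valuations, so only the parts of valuation zero are in question.
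	These are proalgebraic groups.
	Hence we may check exactness on points with values in algebraically closed fields $\Omega \supset k$.
	The extension $\Omega((\bpi)) / \Omega((\alg{T}))$ is totally ramified with group $G$.
	Its norm map is surjective, as it is for every finite Galois extension of a complete
	discrete valuation field with algebraically closed residue field
	(\cite[Chap.\ V, \S 5 and Chap.\ X, \S 7]{Ser79}).
	Let $\rho$ generate $G$.
	Then $\alg{V}_{L / K}$ is the image of $\alg{U}_{L}$ under $z \mapsto \rho(z) / z$.
	By Hilbert's Theorem 90, this map induces an isomorphism
		\[
				\alg{L}^{\times}(\Omega) / \alg{K}^{\times}(\Omega) \alg{U}_{L}(\Omega)
			\isomto
				(\Ker N_{L / K})(\Omega) / \alg{V}_{L / K}(\Omega).
		\]
	The group on the left is cyclic of order $[L : K]$ and is generated by $\bpi$,
	whose image is $i(\rho)$.
\end{proof}

Let $N = n^{-1} \Z / \Z$.
We call a character $\chi \in H^{1}(K, N)$ unramified or totally ramified
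if the cyclic extension $L / K$ that it cuts out is so.
If $\chi$ is totally ramified, let
	\[
		e_{\chi} \in \Ext_{k}^{1}(\alg{K}^{\times}, N)
	\]
be the pushout of $A_{L}$ along $\chi \colon G \to N$.
Write $I = I(K^{\ab} / K)$.
By the construction of $\theta$
(\cite[Appendice, 7.1]{DG70}; we use the normalization of \cite[\S 3.2]{Suz13}),
its Pontryagin dual satisfies
	\begin{equation} \label{Eq:Theta}
		\theta^{\vee}(\chi|_{I}) = e_{\chi}|_{\alg{U}_{K}}
		\qquad \text{for totally ramified } \chi.
	\end{equation}
Lemma \ref{Lem:Decomp} below shows that this formula determines $\theta$.
We use no other property of $\theta$.


\subsection{Reduction to the case of totally ramified characters}
\label{Sect:Reduction}

We keep $N = n^{-1} \Z / \Z$.
Taking the fiber over $-1$ gives an isomorphism $\Ext_{k}^{1}(\Z, N) \isomto H^{1}(k, N)$,
and $H^{1}(k, N)$ is the group of unramified characters.
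For an unramified $\chi$, let $e_{\chi} \in \Ext_{k}^{1}(\alg{K}^{\times}, N)$ be
the pullback along $v$ of the corresponding extension of $\Z$.
Since $v(f) = -1$ and $v(\alg{U}_{K}) = 0$, we have
	\begin{equation} \label{Eq:Unram}
		\eta^{\vee}(e_{\chi}) = \chi
		\quad \text{and} \quad
		e_{\chi}|_{\alg{U}_{K}} = 0
		\qquad \text{for unramified } \chi.
	\end{equation}

\begin{lemm}
	\label{Lem:Decomp}
	Every $\chi \in H^{1}(K, N)$ is the sum of
	an unramified character and a totally ramified character.
\end{lemm}

\begin{proof}
	The field $\overline{k}((T^{\Q}))$ of series with coefficients in $\overline{k}$
	and well-ordered support in $\Q$ is algebraically closed (\cite{Mac39}),
	so we may regard $\overline{K}$ as a subfield of it.
	The action of $\Gal(\overline{k} / k)$ on coefficients fixes $K$.
	It therefore defines a homomorphic section $s$
	of the restriction map $r \colon \Gamma_{K} \to \Gal(\overline{k} / k)$.
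	This section is continuous, because the stabilizer of a series algebraic over $K$
	is closed and of finite index.
	The character $\chi_{0} = \chi \circ s \circ r$ is unramified.
	The character $\chi - \chi_{0}$ kills the image of $s$,
	so it takes all its values on the inertia group $\Ker r$.
	Hence it is totally ramified.
\end{proof}


\section{Proof of Theorem \ref{Thm:Main}}
\label{Sect:Proof}


\subsection{Proof of the part ``$\eta$ is surjective''}
\label{Sect:Surj}

We have to prove that $\eta^{\vee}$ is injective.
Throughout this subsection, we fix an extension \eqref{Eq:Ext} with $\eta^{\vee}(A) = 0$
and a lift $y \in A(K_{p})$ of $f$.

\begin{lemm}
	\label{Lem:Lift}
	For every perfect field $E \supset k$, the map $A(E) \to \alg{K}^{\times}(E)$ is surjective.
\end{lemm}

\begin{proof}
	Put $F = E((\eps))_{p}$,
	and let $\Lambda$ be the image of $A(F)$ in $F((\alg{T}))^{\times}$.
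	The fiber of $A$ over a point of $\alg{K}^{\times}(E)$ is finite over $E$,
	and $E$ is algebraically closed in $F$.
	So it suffices to show that the group $\Lambda$ contains $E((\alg{T}))^{\times}$.
	We exhibit two kinds of elements of $\Lambda$.

	(a) \emph{There is an $n \ge 1$ such that $1 + \alg{T}^{n} F[[\alg{T}]] \subset \Lambda$.}
	Indeed, the restriction of $A$ to $\alg{U}_{K} = \Spec B$ is of finite presentation over $B$.
	Hence, for some $n$, it is defined over the subring $k[a_{0}^{\pm 1}, a_{1}, \dots, a_{n - 1}]_{p}$.
	Its fiber over any point of $1 + \alg{T}^{n} F[[\alg{T}]]$ is then
	isomorphic to its fiber over $1$, which has an $F$-point.

	(b) \emph{If $c_{1}, \dots, c_{m} \in E$ and $c_{m} \ne 0$, then}
		\[
			P = 1 + \eps (c_{1} \alg{T}^{-1} + \dots + c_{m} \alg{T}^{-m}) \in \Lambda.
		\]
	Indeed, $\alg{T}^{m} P$ is an Eisenstein polynomial over $E((\eps))$.
	Let $M$ be its splitting field, and let $t_{1}, \dots, t_{m}$ be its roots,
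	repeated according to multiplicity.
	Each root $t$ is a nonzero element of positive valuation in the complete field $M$.
	So the substitution $T \mapsto t$ defines a $k$-embedding $K \to M$, and hence $K_{p} \to M_{p}$.
	This embedding sends $y$ to a lift $y(t) \in A(M_{p})$ of $1 - t \alg{T}^{-1}$.
	The product $y(t_{1}) \cdots y(t_{m})$ is therefore a lift of $P$.
	The extension $M_{p} / F$ is finite Galois.
	Any $\tau \in \Gal(M_{p} / F)$ permutes the roots and acts continuously on $M$,
	so that $[\tau](y(t)) = y(\tau(t))$.
	Thus the product is Galois invariant, and it lies in $A(F)$.

	Now let $x \in E((\alg{T}))$ have a pole of order $m \ge n$,
	and let $x_{-} \in \alg{T}^{-1} E[\alg{T}^{-1}]$ be its polar part.
	By (b), we have $1 + \eps x_{-} \in \Lambda$.
	This element differs from $\eps x$ by an element of $F[[\alg{T}]]$, so
		\[
			\frac{1 + \eps x_{-}}{\eps x} \in 1 + \alg{T}^{m} F[[\alg{T}]] \subset \Lambda
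		\]
	by (a). Hence $\eps x \in \Lambda$.
	For an arbitrary $x \in E((\alg{T}))^{\times}$, taking $l$ large, we conclude that
	$x = (\eps x \alg{T}^{-l}) / (\eps \alg{T}^{-l}) \in \Lambda$.
\end{proof}

\begin{prop}
	\label{Prop:Split}
	The extension $A$ splits. Thus $\eta^{\vee}$ is injective.
\end{prop}

\begin{proof}
	Apply Lemma \ref{Lem:Lift} to the fraction field $E$ of $B$.
	It shows that the generic point of $\alg{U}_{K}$ lifts to $A$.
	Since $A \to \alg{K}^{\times}$ is finite and $B$ is integrally closed,
	this lift extends to a section $s \colon \alg{U}_{K} \to A$.
	After multiplying by an element of $N$, we may assume that $s(1) = 1$.
	The morphism $(u, u') \mapsto s(u u') / (s(u) s(u'))$
	from the connected scheme $\alg{U}_{K} \times \alg{U}_{K}$ to $N$ is constant, with value $1$.
	So $s$ is a homomorphism.
	By the lemma for $E = k$, the point $\alg{T}$ lifts to $A(k)$.
	This lift and $s$ together split $A$ over $\alg{K}^{\times} = \alg{U}_{K} \times \alg{T}^{\Z}$.
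\end{proof}


\subsection{Proof of the parts ``$\eta$ is injective'' and ``$\eta^{-1} = \theta$''}
\label{Sect:Norm}

Both parts follow from the next proposition.
We use the notation of Section \ref{Sect:Theta}.
Note that $\sigma \in G$ acts on $L_{p}((\bpi))$ in two ways:
$\sigma$ moves $\bpi$ and fixes the coefficients,
whereas $[\sigma]$ moves the coefficients and fixes $\bpi$.

\begin{prop}
	\label{Prop:Norm}
	Let $L / K$ be a totally ramified cyclic extension with group $G$.
	Then $f$ has a lift $y \in A_{L}(L_{p})$ such that
	$[\sigma](y) / y = i(\sigma)$ for all $\sigma \in G$.
	Consequently, $\eta^{\vee}(e_{\chi}) = \chi$ for every totally ramified character $\chi$.
\end{prop}

\begin{proof}
	The ring $R = (\Order_{L})_{p}$ is a henselian local domain
	with fraction field $L_{p}$ and residue field $k$.
	A bar will denote reduction along $R \to k$.
	It sends $\pi$ and $T$ to $0$, and it leaves $\bpi$ and $\alg{T}$ unchanged.

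	We first construct $y$.
	The series
	$N_{L / K}(\bpi - \pi) = \prod_{\sigma} (\sigma(\bpi) - \pi)$ lies in $\Order_{L}[[\alg{T}]]$.
	It is killed by the substitution $\bpi \mapsto \pi$, under which $\alg{T} \mapsto T$.
	Therefore
		\[
			N_{L / K}(\bpi - \pi) = (\alg{T} - T) w
			\quad \text{for some } w \in \Order_{L}[[\alg{T}]].
		\]
	Reduction gives $N_{L / K}(\bpi) = \alg{T} \overline{w}$.
	As $N_{L / K}(\bpi)$ has valuation one, $\overline{w}$ is a unit, and hence so is $w$.
	Dividing the two equalities, we get
		\[
			N_{L / K}(1 - \pi \bpi^{-1}) = f \cdot w / \overline{w}.
		\]
	The point $\overline{w} / w \in \alg{U}_{K}(R)$ reduces to $1$,
	and $A_{L} \to \alg{K}^{\times}$ is finite \'etale.
	By Hensel's lemma, $\overline{w} / w$ has a lift $b \in A_{L}(R)$ with $\overline{b} = 1$.
	Then $y = (1 - \pi \bpi^{-1}) b \in A_{L}(L_{p})$ is a lift of $f$.

	Next let $\sigma \in G$, and write $\sigma(\pi) = h(\pi)$ with $h \in X k[[X]]$.
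	The element $\bpi - h(\pi)$ belongs to $\alg{U}_{L}(L_{p})$.
	So it has the same image in $A_{L}$ as its transform $h(\bpi) - h(\pi)$ under $\sigma$.
	In $A_{L}(L_{p})$, we thus have
		\[
				\frac{[\sigma](y)}{y}
			=
				\frac{\bpi - h(\pi)}{\bpi - \pi} \cdot \frac{[\sigma](b)}{b}
			=
				\frac{h(\bpi) - h(\pi)}{\bpi - \pi} \cdot \frac{[\sigma](b)}{b}.
		\]
	The divided difference on the right lies in $\Order_{L}[[\bpi]]$
	and reduces to the unit $h(\bpi) / \bpi = \sigma(\bpi) / \bpi$.
	The factor $[\sigma](b) / b$ reduces to $1$.
	Hence the right-hand side is a point of $A_{L}(R)$ whose reduction is $i(\sigma)$.
	The left-hand side lies in the constant subgroup $i(G)$, because $[\sigma]$ fixes $f$.
	Since $A_{L}$ is separated, $A_{L}(R) \to A_{L}(L_{p})$ is injective,
	so the equality holds in $A_{L}(R)$.
	Reducing it gives $[\sigma](y) / y = i(\sigma)$.

	The last assertion follows from the functoriality of $\eta^{\vee}$ in $N$.
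\end{proof}

\begin{proof}[End of the proof of Theorem \ref{Thm:Main}]
	Let $N = n^{-1} \Z / \Z$ and $\chi \in H^{1}(K, N)$.
	By Lemma \ref{Lem:Decomp}, write $\chi = \chi_{0} + \chi_{1}$
	with $\chi_{0}$ unramified and $\chi_{1}$ totally ramified.
	By \eqref{Eq:Unram} and Proposition \ref{Prop:Norm},
		\begin{equation} \label{Eq:Inverse}
			\eta^{\vee}(e_{\chi_{0}} + e_{\chi_{1}}) = \chi.
		\end{equation}
	So $\eta^{\vee}$ is surjective, and it is injective by Proposition \ref{Prop:Split}.
	Passing to the limit over $n$ and dualizing, we obtain Assertion \ref{Ass:Isom}.
	Moreover, \eqref{Eq:Inverse}, \eqref{Eq:Unram} and \eqref{Eq:Theta} give
		\[
				(\eta^{\vee})^{-1}(\chi)|_{\alg{U}_{K}}
			=
				e_{\chi_{1}}|_{\alg{U}_{K}}
			=
				\theta^{\vee}(\chi_{1}|_{I})
			=
				\theta^{\vee}(\chi|_{I}).
		\]
	This is the Pontryagin dual of Assertion \ref{Ass:Inverse}.
\end{proof}

\begin{rema}
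	\label{Rmk:Consequences}
	Two further statements of \cite{Suz13} can be read off from the proof.
	First, the classes $e_{\chi}$ do not depend on the prime element $T$ of $K$.
	By \eqref{Eq:Inverse}, neither does $\eta$.

	Second, $\theta$ is an isomorphism.
	Indeed, since $\alg{K}^{\times} = \alg{U}_{K} \times \alg{T}^{\Z}$, the restriction map
	$\Ext_{k}^{1}(\alg{K}^{\times}, N) \to \Ext_{k}^{1}(\alg{U}_{K}, N)$ is surjective,
	and its kernel consists of the $e_{\chi}$ with $\chi$ unramified.
	By \eqref{Eq:Unram}, $\eta^{\vee}$ maps this kernel onto the group of characters that vanish on $I$.
	Dually, $\eta^{-1}$ maps $\pi_{1}^{k}(\alg{U}_{K})$ isomorphically onto $I$.
	We thus recover the theorem of Serre and Hazewinkel in equal characteristic,
	including the existence theorem.
\end{rema}


\end{document}
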